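# Balanced (3,2)-colourings of signed subcubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kuffner, Li, Naserasr, Wang, Wang and Yu proved that every connected signed subcubic graph other than $(K_4,-)$ has a balanced $(5,3)$-colouring. They conjectured that an $(8,5)$-colouring exists once one more subgraph is excluded. We prove more: a signed subcubic graph has a balanced $(3,2)$-colouring if and only if it contains none of five signed graphs on at most eight vertices. The main step determines which subcubic graphs can be partitioned into three feedback vertex sets. We also prove the sharp analogue for every maximum degree $\Delta\ge4$.

## 1. Introduction

Graphs are finite and simple, and signed graphs are considered up to switching and isomorphism. A vertex set is *balanced* if it induces no negative cycle. A *$(p,q)$-colouring* of a signed graph $\Sigma$ is a list of $p$ balanced sets covering each vertex at least $q$ times. The infimum of $p/q$ over these colourings is the *fractional balanced chromatic number* $\chi_{fb}(\Sigma)$.

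A *forest $(p,q)$-colouring* of an unsigned graph is defined in the same way, with sets that induce forests. It is a $(p,q)$-colouring for every signature at once. The corresponding infimum is the fractional vertex-arboricity (see [2]).

### The exceptional graphs

A *diamond* is $K_4$ minus an edge. Its vertices of degree 2 are its *tips*, and the other two are its *centres*. We use the following graphs.

- $K_4^\bullet$ is a diamond with a new vertex joined to both tips.
- $N$ consists of two disjoint diamonds and two edges matching the tips of one to the tips of the other.
- $T$ consists of triangles $abc$ and $xyz$, two more vertices $u,v$, and the edges $ax,bu,yu,cv,zv,uv$.
- $Q_3$ is the cube.
- $L$ is $K_{3,3}$ with one vertex replaced by a triangle.
- $W$ is the Wagner graph. It has vertex set $\mathbb Z_8$, *rim edges* $\{i,i+1\}$ and *spokes* $\{i,i+4\}$.

The graphs $K_4,K_4^\bullet,N,T,Q_3$ are planar and have an even number of faces. So each has a signature, unique up to switching, in which every face is negative. Call these signed graphs $\Gamma_1,\dots,\Gamma_5$, respectively. Then $\Gamma_1=(K_4,-)$, and $\Gamma_2$ is the graph $\widehat K_4^\bullet$ of [6].

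### Previous results

Hu et al. [6] proved that every connected signed subcubic graph other than $\Gamma_1$ has a $(5,3)$-colouring. To my knowledge this is the best colouring bound known. They conjectured that an $(8,5)$-colouring exists if $\Gamma_2$ is also excluded as a subgraph. They also asked whether there are infinitely many critical examples with value $5/3$, or with value $8/5$.

Chen, Li and Wang [4] later proved that every 2-edge-connected signed subcubic graph on $n$ vertices, other than $\Gamma_1,\dots,\Gamma_5$, can be made balanced by deleting at most $n/3$ edges. By a theorem of Sivaraman [13], this is equivalent to the existence of one balanced set of size at least $2n/3$. Bounds on the size of one induced forest in a subcubic graph appear in [7, 10, 14].

For maximum degree $\Delta\ge3$, Kronk and Mitchem [9] showed that a connected non-complete graph can be partitioned into $\lceil\Delta/2\rceil$ induced forests.

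### New results

**Theorem 1.** *A signed subcubic graph has a $(3,2)$-colouring if and only if it contains none of $\Gamma_1,\dots,\Gamma_5$ as a subgraph.*

**Corollary 2.** *Let $\Sigma$ be a connected signed subcubic graph. Then*

- *$\chi_{fb}(\Sigma)=2$ if $\Sigma=\Gamma_1$;*
- *$\chi_{fb}(\Sigma)=5/3$ if $\Sigma$ contains $\Gamma_2$;*
- *$\chi_{fb}(\Sigma)=8/5$ if $\Sigma\in\{\Gamma_3,\Gamma_4,\Gamma_5\}$;*
- *$\chi_{fb}(\Sigma)\le3/2$ otherwise.*

*In the last two cases $\Sigma$ has an $(8,5)$-colouring.*

This proves the conjecture of [6] and answers both questions on critical examples in the negative. Every signed graph with a negative triangle has $\chi_{fb}\ge3/2$, so no finite list of further exceptional blocks can lower the bound. Taking the largest set of a $(3,2)$-colouring recovers the $n/3$ bound of [4], which our proof does not use.

Apart from eight small underlying graphs, the colouring can be chosen independently of the signature. A *feedback vertex set* is a vertex set that meets every cycle.

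**Theorem 3.** *The vertex set of a 2-connected subcubic graph can be partitioned into three feedback vertex sets if and only if the graph is not one of*
$$K_4,\quad K_4^\bullet,\quad K_{3,3},\quad N,\quad T,\quad Q_3,\quad L,\quad W.$$

Finally, the result extends to all larger degrees.

**Theorem 4.** *Let $\Delta\ge4$. Every graph of maximum degree at most $\Delta$ that does not contain $K_{\Delta+1}$ has a forest $(\Delta,2)$-colouring. Every connected signed graph of maximum degree at most $\Delta$, other than $(K_{\Delta+1},-)$, has a $(\Delta,2)$-colouring.*

The ratio $\Delta/2$ is best possible, since balanced sets in $(K_\Delta,-)$ have at most two vertices. For even $\Delta$ the forest statement follows from [9]. The new case is that of odd $\Delta$.

## 2. Preliminaries

Given a map $f$ from some of the vertices to $\{1,2,3\}$, call a cycle *colourful* if all three colours occur on it. Such colourings need not be proper. Taking complements of colour classes shows that a signed graph has a $(3,2)$-colouring if and only if some $f$ makes every negative cycle colourful.

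Call a graph *good* if some $f$ makes every cycle colourful. Equivalently, it has a partition into three feedback vertex sets, or a forest $(3,2)$-colouring. Subdividing an edge preserves goodness.

A *block* is a maximal 2-connected subgraph; bridges are not counted as blocks. In a subcubic graph, two 2-connected subgraphs with a common vertex have a common edge. Hence the blocks are vertex-disjoint, and a block that meets a cycle contains it. Blocks can therefore be coloured independently. Also, in a subcubic graph, a connected cubic subgraph is a component, and a copy of $K_4^\bullet$ is a block.

A *theta graph* consists of three internally disjoint paths with the same two ends.

We use two classical theorems.

**Theorem A** (Lovász [11]; see also [8]). *A simple graph with minimum degree at least 3 and no two vertex-disjoint cycles is $K_5$, a wheel, or some $K_{3,p}$ with possibly some edges added inside the class of size 3.*

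Here $K_4$ counts as a wheel. If at most one vertex has degree greater than 3, the graph must be a wheel or $K_{3,3}$. Indeed, $p\ge4$ is then impossible, $p=3$ allows no added edge, and a graph on at most five vertices with such degrees is a wheel.

**Theorem B** (Borodin [3]; Bollobás and Manvel [1]). *Let $\Delta=d_1+d_2\ge3$, where $d_1,d_2$ are positive integers. A graph of maximum degree at most $\Delta$ with no $K_{\Delta+1}$ can be partitioned into a $(d_1-1)$-degenerate and a $(d_2-1)$-degenerate induced subgraph.*

Theorem B is needed only for Theorem 4.

## 3. Three-connected cubic graphs

In this section $G$ is a 3-connected cubic graph other than $K_4$. We first colour a set whose removal leaves a 2-connected graph, and then remove and colour paths one at a time. The decomposition is in the spirit of the non-separating ear decompositions of Cheriyan and Maheshwari [5].

For a 2-connected subgraph $H$ of $G$, let $\partial H$ be the set of vertices that have degree 2 in $H$. Then
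$$|\partial H|\ge3\qquad\text{whenever }V(H)\ne V(G).\tag{1}$$
This holds because at least three edges leave $V(H)$, and each vertex of $H$ lies on at most one of them.

**Lemma 5.** *If $G\neq K_{3,3}$, there is a set $S\subset V(G)$ such that $G-S$ is 2-connected and $G[S]$ is a cycle or $K_{2,3}$.*

*Proof.* By Theorem A, $G$ has two disjoint cycles. So we can choose a 2-connected induced subgraph $H$ that is maximal subject to $G-V(H)$ containing a cycle. Put $S=V(G)\setminus V(H)$.

An *ear* is a path with two distinct ends in $H$ whose interior is nonempty and contained in $S$. By the maximality of $H$, every ear meets every cycle of $G[S]$.

Each vertex of $H$ has at most one neighbour in $S$. Each vertex of $S$ has at most one neighbour in $H$, since otherwise it would be the interior of an ear and would lie on no cycle of $G[S]$. So contracting $H$ to a vertex $h$ gives a simple graph $G'$. In $G'$ the vertex $h$ has degree at least 3, and all other vertices have degree 3. The cycles through $h$ correspond to ears.

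Suppose that $G'$ has disjoint cycles $C_1,C_2$. Neither contains $h$, because every ear meets every cycle of $G[S]$. By Menger's theorem, $G$ has three disjoint paths from $H$ to $C_1\cup C_2$, with no interior vertex in either. Two of them end on the same cycle, say $C_1$. Together with an arc of $C_1$ they form an ear that misses $C_2$, a contradiction.

By Theorem A, $G'$ is $K_{3,3}$ or a wheel, and in the latter case we may take $h$ as the hub. Hence $G[S]=G'-h$ is $K_{2,3}$ or a cycle. ∎

**Lemma 6.** *Let $H$ be a 2-connected subgraph of $G$ that is not a cycle and has $\partial H\neq\emptyset$. Then $H$ contains a path $P$ such that*

- *the ends of $P$ have degree 3 in $H$;*
- *the interior of $P$ is a nonempty subset of $\partial H$;*
- *deleting the interior of $P$ from $H$ leaves a 2-connected graph.*

*Proof.* For every $t\in\partial H$, the graph $H-t$ is connected and contains a cycle. Choose $t\in\partial H$ and a block $K$ of $H-t$ so that $|V(K)|$ is maximum.

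Since $H$ has no bridge, every bridge of $H-t$ separates the two neighbours of $t$. So contracting the blocks turns $H-t$ into a path, possibly trivial, whose ends contain the neighbours of $t$. In particular, exactly two edges of $H$ leave each block of $H-t$. They do so at distinct vertices, as $H$ is subcubic.

Suppose that $H-t$ has a second block $K'$. By (1), some $t'\in\partial K'$ lies on neither of the two edges leaving $K'$, and so $t'\in\partial H$. Since $K'-t'$ is connected, $H-t'$ contains a path through $t$ that joins two vertices of $K$ and has its interior outside $K$. Thus $K$ lies in a larger block of $H-t'$, a contradiction.

So $K$ is the only block of $H-t$, and the edges of $H$ outside $K$ form the required path. ∎

Now let $G^*$ be either $G$ or the result of subdividing one edge of $G$ once. Let $H$ be a 2-connected subgraph of both $G$ and $G^*$ with $|\partial H|\ge2$.

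An *$H$-colouring* is a map
$$f:\big(V(G^*)\setminus V(H)\big)\cup\partial H\to\{1,2,3\}$$
under which every cycle of $G^*$ not contained in $H$ is colourful. Two vertices of $\partial H$ *conflict* if every $H$-colouring gives them different colours. We call $H$ *flexible* if the following hold.

- **(F1)** Any two distinct vertices of $\partial H$ receive different colours in some $H$-colouring.
- **(F2)** Each vertex of $\partial H$ conflicts with at most one other.

**Lemma 7.** *Suppose that $H$ is not a cycle and satisfies (F1).*

*(a) Let $P$ be a path as in Lemma 6, with ends $a,b$, and let $H'$ be obtained from $H$ by deleting the interior of $P$. Then $H'$ satisfies (F1). Every conflicting pair for $H'$ is either $\{a,b\}$ or a conflicting pair for $H$.*

*(b) If $H$ is flexible, then $G^*$ is good.*

*Proof.* (a) The set $\partial H'$ arises from $\partial H$ by removing the interior of $P$ and adding $a$ and $b$. Fix an interior vertex $p$ of $P$. Given an $H$-colouring $f$, give $a$ and $b$ the two colours other than $f(p)$, in either order. Both extensions are $H'$-colourings, because every cycle of $H$ not contained in $H'$ contains $P$. This settles the pair $\{a,b\}$ and all pairs disjoint from it.

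Let $w\in\partial H'\setminus\{a,b\}$. By (F1), we can choose $f$ with $f(w)\ne f(p)$. One of its two extensions gives $a$ the colour of $w$, and the other gives $a$ a different colour. The same holds for $b$. This proves (a).

(b) By (a), passing from $H$ to $H'$ preserves flexibility. It also lowers the number of vertices of degree 3 by two. So we may assume that $H$ has exactly two such vertices $y,z$, which means that $H$ is a theta graph.

We have $|\partial H|\ge3$, either by (1) or because $|V(H)|=|V(G)|\ge6$. At least two of the three $y$–$z$ paths have interior vertices. Let $x$ be an interior vertex of a shortest such path. At least two vertices of $\partial H$ lie on the other two paths, and by (F2) one of them, say $w$, does not conflict with $x$.

Take an $H$-colouring with $f(x)=f(w)$, and give $y$ and $z$ the other two colours. Every cycle of $H$ contains $y$, $z$ and at least one of $x,w$. So every cycle of $G^*$ is colourful. ∎

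**Proposition 8.** *Let $G\ne K_4$ be a 3-connected cubic graph.*

*(a) Subdividing any edge of $G$ gives a good graph.*

*(b) $G$ is good unless it is one of $K_{3,3},L,T,Q_3,W$.*

*Proof.* (a) Let $G^*$ arise by subdividing the edge $uv$ with a vertex $t$. The graph $H$ obtained from $G$ by deleting the edge $uv$ is 2-connected and is not a cycle, and $\partial H=\{u,v\}$. Colouring $u,t,v$ with $1,2,3$ is an $H$-colouring. So $H$ is flexible, and Lemma 7(b) applies.

(b) Assume $G\ne K_{3,3}$. Take $G^*=G$, take $S$ from Lemma 5, and put $H=G-S$. The edges between $S$ and $H$ form a matching whose set of ends in $H$ is $\partial H$.

**Case 1: $G[S]=K_{2,3}$.** Let its classes be $\{a_1,a_2\}$ and $\{b_1,b_2,b_3\}$, and let $t_i$ be the neighbour of $b_i$ in $H$. Colour as follows.

| $a_1$ | $a_2$ | $b_1$ | $t_1$ | $b_2$ | $t_2$ | $b_3$ | $t_3$ |
|---|---|---|---|---|---|---|---|
| 1 | 2 | 3 | 1 | 3 | 2 | 2 | 1 |

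A cycle inside $S$ contains $a_1$, $a_2$ and at least one of $b_1,b_2$. Any other cycle meeting $S$ uses two of the edges $b_it_i$, and any two of these edges carry all three colours. So this is an $H$-colouring.

Permuting the indices of the pairs $(b_i,t_i)$ shows that any two of the $t_i$ can be given equal colours, and can be given different colours. Hence $H$ is flexible, and $G$ is good unless $H$ is a cycle. In that event $H$ is a triangle and $G=L$.

**Case 2: $G[S]$ is a cycle $s_1\dots s_k$.** Let $t_i$ be the neighbour of $s_i$ in $H$, and let $e_i=s_{i-1}s_i$, with indices modulo $k$. Take any proper colouring of $G[S]$ that uses all three colours, and give $t_i$ the colour missing from $e_i$.

This is an $H$-colouring. Indeed, $G[S]$ is colourful. Any other cycle that meets $S$ intersects $G[S]$ in paths, each with at least one edge. If $s_i$ is the last vertex of such a path in the cyclic order, then the cycle contains $s_{i-1},s_i,t_i$, which have three different colours.

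In particular, for any $s\in S$ we may give $s$ colour 3 and colour the path $G[S]-s$ alternately with 1 and 2. Then $t_i$ has colour 3 exactly when $s\notin e_i$. Let $i\ne j$.

- Choosing $s\in e_i\setminus e_j$ gives $t_i$ and $t_j$ different colours. So (F1) holds.
- Choosing $s\notin e_i\cup e_j$ gives them equal colours. This is possible unless $k=3$, or $k=4$ and $e_i,e_j$ are opposite. So (F2) holds when $k\ge4$.

If $k\geq4$ and $H$ is not a cycle, then $G$ is good by Lemma 7(b).

Suppose that $k=3$ and $H$ is not a cycle. Form $H'$ as in Lemma 7(a). At most two of $t_1,t_2,t_3$ remain in $H'$, so $H'$ is flexible. Thus $G$ is good unless $H'$ is a cycle. In that event $H$ is a theta graph with three interior vertices, distributed among its paths as $(1,1,1)$ or $(0,1,2)$. Then $G=L$ or $G=T$.

Finally, suppose that $H$ is a cycle, so that $V(H)=\{t_1,\dots,t_k\}$. If $k=3$, colour $S$ with $1,2,3$. If $k\ge5$, colour $s_1,\dots,s_4$ with $1,2,3,1$ and the rest of $S$ alternately with 2 and 3. In both cases all three colours occur among the $t_i$, so $G$ is good. If $k=4$, then $G$ consists of two 4-cycles joined by a perfect matching, so it is $Q_3$ or $W$. ∎

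## 4. Proof of Theorem 3

**The listed graphs are not good.** Let $X$ be a minimum feedback vertex set of a subcubic graph with $n$ vertices and $m$ edges. Then $m-3|X|\le n-|X|-1$, that is,
$$|X|\ge (m-n+1)/2,\tag{2}$$
and equality requires $X$ to be independent.

So $|X|\ge2$ for $K_4$ and $K_4^\bullet$, and $|X|\ge3$ for a cubic graph on eight vertices. In each case $3|X|>n$. For $K_{3,3}$, the three sets would have to be independent pairs. This is impossible, because both sides have odd size.

**All other graphs are good.** Let $G$ be a 2-connected subcubic graph that is not listed. We use induction on $|V(G)|$.

Suppose first that $V(G)$ has a partition $V_1,V_2$ with exactly two edges between the parts, such that both $G[V_i]$ contain a cycle. The two edges are disjoint, as $G$ has no cut vertex. Call their ends *terminals*.

Let $G_i$ be obtained by contracting $V_{3-i}$ to one vertex $t_i$. It is a smaller simple 2-connected subcubic graph with a vertex of degree 2. By induction, $G_i$ is good or is $K_4^\bullet$. In either case we can colour $V_i$ so that every cycle of $G[V_i]$ is colourful.

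- If $G_i$ is good, use its colouring. Every path in $G[V_i]$ between the terminals then contains both colours other than the colour of $t_i$.
- If $G_i=K_4^\bullet$, then $G[V_i]$ is a diamond whose tips are the terminals. Give both tips colour 3 and the centres colours 1 and 2. Every path between the terminals contains colour 3.

Since $G\ne N$, we may assume that $G_1$ is good. Permute the colours on each side so that every path between the terminals contains colours 1 and 2 in $G[V_1]$, and colour 3 in $G[V_2]$. Then every cycle of $G$ is colourful.

Now suppose that there is no such partition. A cycle is good, so assume that $G$ is not a cycle. Suppress the vertices of degree 2 to obtain a cubic multigraph $G_0$. Each side of a 2-edge-cut in a cubic multigraph contains a cycle, so $G_0$ is 3-edge-connected. Hence $G_0$ is a triple edge or a simple 3-connected graph.

If $G_0$ is a triple edge, then $G$ is a theta graph. Give its two vertices of degree 3 colours 1 and 2, and give all other vertices colour 3.

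If $G_0$ is simple and is not $K_4$, then $G$ is good by Proposition 8.

If $G_0=K_4$, then $G$ has at least two subdividing vertices $s,s'$. Let them lie on the edges $e,e'$ of $G_0$, possibly with $e=e'$. Choose distinct vertices $x\notin e$ and $x'\notin e'$ of $G_0$. Then $\{s,x\}$, $\{s',x'\}$ and $V(G_0)\setminus\{x,x'\}$ are disjoint feedback vertex sets. Any remaining vertices can be added to one of them. ∎

The following consequence handles the exceptional graphs.

**Lemma 9.** *$K_4^\bullet$ has a forest $(5,3)$-colouring. Each of $N,T,Q_3,L,W$ has a forest $(8,5)$-colouring.*

*Proof.* The graph $G$ has $3r-1$ vertices, where $r=2$ or $r=3$. By (2), every feedback vertex set has at least $r$ vertices.

For a vertex $v$, subdivide an edge at $v$. By Theorem 3, the new graph has a partition into three feedback vertex sets. Replace the new vertex by $v$ in its class. This gives a list $\mathcal F_v$ of three feedback vertex sets of $G$ that uses $v$ at most twice and every other vertex once. By counting, each set has size exactly $r$, and $v$ is used exactly twice.

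Fix $v$ and a set $X\in\mathcal F_v$ containing $v$. Concatenate the lists $\mathcal F_u$ for $u\in X$, and delete one copy of $X$. This leaves $3r-1$ feedback vertex sets, and each vertex lies in exactly $r$ of them. Their complements form a forest $(3r-1,2r-1)$-colouring. ∎

## 5. Proofs of Theorem 1 and Corollary 2

In a 2-connected plane signed graph, the number of negative faces is even, and the signs of the faces determine the signature up to switching.

### Lower bounds

Each of $\Gamma_1,\Gamma_2$ has four negative faces, and a vertex lies on at most three of them. So a balanced set omits at least two vertices.

Each of $\Gamma_3,\Gamma_4,\Gamma_5$ has six negative faces. Suppose that deleting two vertices $x,y$ leaves a balanced graph. Then three faces contain $x$, the other three contain $y$, and no face contains both. The symmetric difference of the edge sets of the three faces at $x$ avoids $x$ and $y$. It has even degrees and an odd number of negative edges, so it contains a negative cycle. This contradiction shows that a balanced set omits at least three vertices.

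If every balanced set of an $n$-vertex signed graph has size at most $\beta$, then $\chi_{fb}\ge n/\beta$. Lemma 9 and the obvious $(2,1)$-colouring of $\Gamma_1$ give matching upper bounds. Therefore
$$\chi_{fb}(\Gamma_1)=2,\qquad \chi_{fb}(\Gamma_2)=\tfrac53,\qquad \chi_{fb}(\Gamma_3)=\chi_{fb}(\Gamma_4)=\chi_{fb}(\Gamma_5)=\tfrac85 .\tag{3}$$
In particular, no $\Gamma_i$ has a $(3,2)$-colouring.

### Colouring all other blocks

By Theorem 3, it remains to treat the signatures other than $\Gamma_1,\dots,\Gamma_5$ on the eight listed graphs.

Say that an edge $uv$ is *guarded at $v$* if $u$ and $v$ have different colours and all other neighbours of $v$ have the third colour. Every cycle through a guarded edge is colourful. So it suffices to guard all negative edges of some equivalent signature. A single edge can always be guarded.

**The graphs $K_4$ and $K_4^\bullet$.** Here zero or two faces are negative, and any two faces share an edge. So an equivalent signature has at most one negative edge.

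**The graph $N$.** Suppose that one diamond, with tips $x,w$ and centres $y,z$, has a positive triangle $wyz$. Colour $x,w,y,z$ with $1,2,2,3$. In the other diamond, give both tips colour 3 and the centres colours 1 and 2. Then every cycle other than $wyz$ is colourful.

Otherwise all four triangles are negative. Since the signed graph is not $\Gamma_3$, the other two faces are positive. We may therefore assume that the negative edges are the two edges joining centres. Guard them by giving all tips colour 3 and the centres of each diamond colours 1 and 2.

**The graphs $L$ and $T$.** Each consists of a triangle and a theta graph $H$, where the three interior vertices of $H$ are matched to the triangle. For $T$, take the triangle $abc$. Let $y,z$ be the vertices of degree 3 in $H$. Case 2 of Proposition 8 gives an $H$-colouring, which leaves only $y$ and $z$ uncoloured.

If $H$ is balanced, we are done. Otherwise $H$ has exactly two negative cycles, and they share one of the three $y$–$z$ paths. If that path has an interior vertex $p$, give $y$ and $z$ the two colours other than the colour of $p$. This settles $L$. It also settles $T$ unless $xyz$ and $yuvz$ are both negative.

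By the symmetry of $T$, we may assume that $abc$ and $buvc$ are negative as well. Since the signed graph is not $\Gamma_4$, the two pentagonal faces are positive. So we may take the negative edges to be $bc$ and $yz$. Give $a,x,u,v$ colour 1, give $b,y$ colour 2, and give $c,z$ colour 3. This guards $bc$ at $b$ and $yz$ at $y$.

**The graphs $K_{3,3}$, $Q_3$ and $W$.** Take an equivalent signature with the fewest negative edges. These edges form a matching, since otherwise switching at one vertex reduces their number. We first show that there are at most two of them.

- In $K_{3,3}$, suppose they are $a_1b_1,a_2b_2,a_3b_3$. Switching at $a_1$ and $b_2$ gives the negative edges $a_1b_3,a_3b_2,a_3b_3$. This is a minimum signature that is not a matching, a contradiction.

- In $Q_3$, at most four faces are negative. Two adjacent negative faces can be obtained with one negative edge, and two opposite ones with two. Any four faces split into two adjacent pairs, so they too can be obtained with two negative edges.

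- In $W$, suppose first that the rim is a positive cycle, and switch so that all its edges are positive. If three or four spokes are negative, switch at three or four consecutive vertices, one on each negative spoke. Only two negative edges remain.

  If the rim is negative, make $\{7,0\}$ its only negative edge. Record the negative spokes at $0,1,2,3$ as a vector in $\mathbb F_2^4$. Switching at $0,1,2,\dots$ in turn keeps exactly one negative rim edge, and lets us add any of
  $$0000,\ 1000,\ 1100,\ 1110,\ 1111,\ 0111,\ 0011,\ 0001.$$
  Every vector in $\mathbb F_2^4$ is within Hamming distance 1 of one of these. So we can leave at most one negative spoke.

It remains to guard two disjoint edges. We choose an end $v$ of the first and an end $v'$ of the second that have at most one common neighbour. In $K_{3,3}$ and $Q_3$, take them on opposite sides of the bipartition. In $W$, the only vertices that share two neighbours with $v$ are $v+3$ and $v-3$. These two are not adjacent, so some end of the second edge is suitable.

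Guarding the edges at $v$ and $v'$ prescribes colourings of the closed neighbourhoods of $v$ and $v'$, each up to a permutation of the colours. The graph is triangle-free, so these neighbourhoods share either at most one vertex or exactly the adjacent pair $\{v,v'\}$. In the second case, both colourings give $v$ and $v'$ different colours. In either case, permuting the colours of one colouring makes the two agree.

This proves Theorem 1. ∎

*Proof of Corollary 2.* Repeating a $(3,2)$-colouring two or three times and discarding one set gives a $(5,3)$-colouring or an $(8,5)$-colouring, respectively. The cubic graphs $\Gamma_1,\Gamma_3,\Gamma_4,\Gamma_5$ can occur only as components, and a copy of $\Gamma_2$ is a block. The corollary now follows from (3), by applying Theorem 1 and Lemma 9 block by block. ∎

## 6. Larger maximum degree

The main case is $\Delta=5$. We use the classical method of moving vertices back and forth in an extremal partition; see, for example, Rabern [12]. The additional difficulty is that one of the subgraphs to be avoided, $K_4^\bullet$, is not regular.

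**Proposition 10.** *Let $G$ have maximum degree at most 5 and contain no $K_6$. Then $V(G)$ has a partition $(A,B)$ such that $G[B]$ is a forest, $G[A]$ is subcubic, and no block of $G[A]$ is cubic or is $K_4^\bullet$.*

*Proof.* An *obstacle* of a partition $(A,B)$ is a cycle in $G[B]$, a 2-connected cubic subgraph of $G[A]$, or a copy of $K_4^\bullet$ in $G[A]$. A vertex of an obstacle is *full* unless it is the degree-2 vertex of a $K_4^\bullet$. A *pivot* is any vertex of a regular obstacle, or a tip of a $K_4^\bullet$ obstacle.

For a vertex set $X$, let $e(X)$ be the number of edges of $G[X]$. Let $\mu(X)$ be $e(X)-|X|$ plus the number of components of $G[X]$. Call a partition *optimal* if it lexicographically minimises
$$\big(\,2e(A)+3e(B),\ \ \mu(A)+2\mu(B),\ \ \text{number of obstacles}\,\big).$$

When the first coordinate is minimum, $G[A]$ has maximum degree at most 3 and $G[B]$ has maximum degree at most 2. Otherwise, moving an offending vertex to the other side would lower that coordinate. Consequently, obstacles are pairwise disjoint blocks of their sides, and regular obstacles are components. It suffices to show that an optimal partition has no obstacle.

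**Claim 1.** *Moving a full vertex $v$ of an optimal partition to the other side gives an optimal partition in which $v$ is again full.*

Let $v\in A$. It has three neighbours in $A$. Minimality of the first coordinate forces exactly two neighbours in $B$, and the move leaves that coordinate unchanged. The move lowers $\mu(A)$ by 2 and raises $\mu(B)$ by at most 1. So it must raise $\mu(B)$ by exactly 1, closing a cycle through $v$. One obstacle is lost and one is gained.

Let $v\in B$. In the same way, $v$ has exactly three neighbours in $A$, and the first coordinate is unchanged. The move lowers $\mu(B)$ by 1, so it must raise $\mu(A)$ by 2. Thus the three neighbours lie in one component of $G[A]$, and no edge at $v$ is a bridge of $G[A\cup\{v\}]$. One obstacle is lost, so exactly one is gained, and it contains $v$. If $v$ were the degree-2 vertex of a $K_4^\bullet$, its third edge would be a bridge. So $v$ is full. This proves Claim 1.

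In particular, every optimal partition has the following property.

$(*)$ The neighbours in $B$ of a full vertex of $A$ are precisely the two ends of a path component of $G[B]$.

**Claim 2.** *Let $K$ be an obstacle of an optimal partition, let $v$ be a pivot of $K$, and let $R$ be the set of the other full vertices of $K$. Let $\Pi$ be an optimal partition in which $R$ lies on the same side as before and has no neighbours on that side outside $K-v$. Suppose that moving a full vertex $u$ of $\Pi$ to that side creates an obstacle $K'$ that meets $R$. Then every neighbour of $v$ in $R$ is adjacent to $u$ and is full in $K'$.*

If $K$ is regular, then $R$ induces a component of its side in $\Pi$. So the connected graph $K'-u$ lies within $R$. The vertex $u$ has as many neighbours in $K'$ as $v$ has in $K$. By the degree bounds, these must be the neighbours of $v$. Hence $R\cup\{u\}$ induces a copy of $K$, and this copy is $K'$.

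If $K=K_4^\bullet$, then $R$ is a triangle. The block $K'$ contains this triangle, and every vertex on a triangle of an obstacle is full. The neighbours of $v$ in $R$ are the two centres of $K$. In $\Pi$ each has only two neighbours on its side, so each is adjacent to $u$. This proves Claim 2.

**Claim 3.** *In an optimal partition, two adjacent full vertices of $A$ have no common neighbour in $B$.*

Suppose that $u,v$ are adjacent full vertices of an obstacle $K$ in $A$, with a common neighbour $p\in B$. By $(*)$, $p$ is an end of a path component $Q$ of $G[B]$, whose other end is some $q\ne p$. Moreover, a full vertex of $A$ is adjacent to $p$ if and only if it is adjacent to $q$.

*Swap* $v$ and $p$: first move $v$ to $B$, and then move $p$ to $A$. By Claim 1 the result is optimal, and $p$ is full in an obstacle $K'$, which contains $u$. After the swap, $Q-p+v$ is a path component of its side. Its ends are $v$ and the neighbour of $p$ on $Q$.

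Suppose that $K$ is cubic. By Claim 2, all neighbours of $v$ in $K$ are adjacent to $p$ and are full in $K'$. Applying $(*)$ to $u$ after the swap shows that $q$ is the neighbour of $p$ on $Q$. Repeating the argument along the edges of $K$ shows that $p$, and hence also $q$, is adjacent to every vertex of $K$. Since $p$ has degree at most 5, we get $K=K_4$. Then $V(K)\cup\{p,q\}$ induces $K_6$, a contradiction.

Suppose that $K=K_4^\bullet$, with tips $x,w$, centres $y,z$ and degree-2 vertex $t$. One of $u,v$ is a centre, so we may assume $v=y$. Then $u$ lies on the 4-cycle $xzwt$, so $K'$ contains this cycle.

If $K'$ were cubic, $p$ would be adjacent to $x,z,w$. Then $K'$ would properly contain a copy of $K_4^\bullet$, which is impossible because such a copy is a block. So $K'$ is a $K_4^\bullet$ on $\{x,z,w,t,p\}$. Thus $p$ has exactly three neighbours on the 4-cycle, and they are full in $K'$. By symmetry, $q$ also has exactly three neighbours on the 4-cycle. Since $p$ and $q$ have the same neighbours among $x,z,w$, either both or neither are adjacent to $t$.

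- If both are, then after the swap $t$ is full and has the neighbour $q$ on the path $Q-p+y$. By $(*)$, $t$ is adjacent to the end $y$ of this path, which is false.
- If neither is, then $p$ is adjacent to $x,z,w$. In the original partition, swap $x$ and $p$ instead. The result is optimal, but $w$ has the four neighbours $y,z,t,p$ in $A$, a contradiction.

This proves Claim 3.

**End of the proof.** Suppose that an optimal partition $\Pi_0$ has an obstacle $K_0$. Given $\Pi_i$ and $K_i$, choose a pivot $v_i$ of $K_i$, with $v_i\ne v_{i-1}$ if $i\geq1$. Move $v_i$ to obtain $\Pi_{i+1}$, and let $K_{i+1}$ be the obstacle that now contains $v_i$. Let $R_i$ be the set of full vertices of $K_i$ other than $v_i$. Then $v_i\in R_{i+1}$, and the obstacles $K_i$ alternate between the two sides.

Since $G$ is finite, there is a least $j$ such that $K_j$ meets $R_i$ for some $i<j$. Fix such an $i$. Consider indices $l<m\le j$. By the minimality of $j$, no vertex of $R_l$ moves between $\Pi_l$ and $\Pi_m$. In particular, $K_j$ and $K_i$ are on the same side, and $j\ge i+2$. We also have the following.

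$(**)$ If $m<j$, or if $m=j$ and $K_j,K_l$ are on opposite sides, then in $\Pi_m$ the set $R_l$ has no neighbours on its side outside $K_l-v_l$.

Indeed, this is clear for $m=l+1$. A vertex that arrives on this side later has all its neighbours on this side in the obstacle it creates. That obstacle has index less than $j$, so it misses $R_l$.

Let $z$ be a neighbour of $v_i$ in $R_i$. By $(**)$, we can apply Claim 2 to $K_i$, its pivot $v_i$, and the move of $v_{j-1}$ in $\Pi_{j-1}$. It shows that $z$ is full in $K_j$.

Now move $z$ in $\Pi_j$. The new obstacle contains $v_i$, which lies in $R_{i+1}$. By $(**)$ and Claim 2, $z$ is adjacent to all neighbours of $v_{i+1}$ in $R_{i+1}$. There are at least two of these, so we can choose one, say $p$, with $p\ne v_i$.

We can arrange that $p$ is also adjacent to $v_i$.

- If $K_{i+1}=K_4^\bullet$, then $v_{i+1}$ is a tip and $p$ is a centre. So $p$ is adjacent to every other full vertex of $K_{i+1}$, including $v_i$.
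- If $K_{i+1}$ is regular, consider moving $z$ in $\Pi_i$. The new obstacle contains $p$. Apply Claim 2 to $K_{i+1}$, its pivot $v_i$, and this move. It shows that $z$ is adjacent to every neighbour of $v_i$ in $K_{i+1}$. Replace $p$ by one of these neighbours.

So $z,v_i,p$ form a triangle, where $z,v_i$ are full in $K_i$ and $v_i,p$ are full in $K_{i+1}$. If $K_i$ is on side $A$, then $\Pi_i$ contradicts Claim 3. Otherwise $\Pi_{i+1}$ does. ∎

*Proof of Theorem 4.* We prove the forest statement by induction on $\Delta$.

For $\Delta=4$, Theorem B gives a partition into two induced forests. Use each of them twice.

For $\Delta=5$, take $(A,B)$ from Proposition 10. Every graph listed in Theorem 3 is cubic or is $K_4^\bullet$, so $G[A]$ has a forest $(3,2)$-colouring. Add two copies of $B$.

For $\Delta\ge6$, Theorem B gives a set $B$ inducing a forest such that $G-B$ is $(\Delta-3)$-degenerate. Enlarge $B$ to a maximal set inducing a forest. Every vertex outside $B$ then has at least two neighbours in $B$, so $G-B$ has maximum degree at most $\Delta-2$. By degeneracy it contains no $K_{\Delta-1}$. Apply induction to $G-B$ and add two copies of $B$.

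For the signed statement, it remains to consider a signed $K_{\Delta+1}$ other than $(K_{\Delta+1},-)$. It has a positive triangle.

If $\Delta$ is even, partition the vertices into this triangle and $(\Delta-2)/2$ pairs, and use each part twice.

If $\Delta$ is odd, take four vertices containing the triangle. They induce a signed graph with a $(3,2)$-colouring, by Theorem 1. Partition the other vertices into $(\Delta-3)/2$ pairs, and use each pair twice. ∎
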